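# Pairwise tests suffice: optimal monotone multiple testing beyond two hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract**

A monotone procedure for $K$ one-sided hypotheses controls the familywise error rate strongly only if it satisfies $2^K-1$ intersection constraints. The most powerful such procedure has been known only for $K=2$. We determine it for Gaussian statistics when every claim is expected to hold with adequate power. All constraints involving three or more hypotheses turn out to be slack. For independent statistics, the optimal procedure rejects a hypothesis when its own test is significant and the smallest remaining statistic exceeds an explicit boundary with one calibration constant. It is the unique maximiser of average power and the unique maximin procedure. At marginal powers of 80% or more it is also the unique minimax-regret procedure. These results hold for every $K$ under a condition on the effect size, whose order $(\log K)^{1/2}$ cannot be reduced. At level 0.025 the condition admits 18 hypotheses at 80% marginal power and 46 at 90%. For unequal effects, unequal weights and a broad class of correlation matrices, the optimum is again unique, nonrandomised and pairwise at all sufficiently small levels. Finally, marginal tests and pairwise sum tests alone give strong error control under arbitrary correlation.

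## 1 Introduction

A confirmatory trial often seeks several efficacy claims, each expected to hold and each adequately powered on its own. Strong familywise error control then reduces the chance of establishing any given claim. We ask how much of this loss is unavoidable, and which procedure attains the minimum, when more favourable data must never remove a rejection.

The procedures of Holm (1979), Hochberg (1988) and Hommel (1988) are monotone in this sense. Lehmann, Romano and Shaffer (2005) prove maximin properties of stepwise procedures under a different and more restrictive notion of monotonicity. For two hypotheses, Bittman et al. (2009) derive a consonant sum test, and Heller, Krieger and Rosset (2023) find the optimal monotone procedure for several power objectives. Li and Dong (2026) solve a two-hypothesis minimax-regret problem and leave the extension to more hypotheses open. Rosenblum, Liu and Yen (2014) and Rosset et al. (2022) compute optimal procedures in two or three dimensions by linear programming and duality. Dubey and Huo (2026) extend such computations to larger $K$. They do not impose monotonicity, and they control errors when each false null equals a specified alternative.

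For general $K$, Karmakar, Heller and Rosset (2025) formulate the monotone problem as a choice of $2^K-1$ intersection tests. They optimise the last test with the others fixed, and propose a bottom-up construction because the joint optimum is not generally available. Zehetmayer, Koenig and Posch (2024) improve given closed tests recursively. The difficulty is that each rejection depends on $2^{K-1}$ unknown tests, and each intersection test serves several claims.

We show that this difficulty disappears in the scenario where all claims hold. First, we relax the problem by keeping only the constraints on single hypotheses and pairs. The relaxed problem separates over the value of the target statistic. Second, for independent statistics we solve it in closed form and prove that the solution satisfies every discarded constraint (Theorem 1). Third, we obtain the same structure at small levels for correlated statistics with unequal effects, including nested populations and comparisons with a common control (Theorem 2). Fourth, we give a pairwise procedure that is valid for every correlation matrix (Theorem 3).

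Section 2 sets out the problem and Section 3 states the results. Section 4 illustrates the size of the gain, and Section 5 discusses scope. All proofs are in the supplement.

## 2 Statistical formulation and minimax-regret objective

Let $X\sim N_K(\mu,\Sigma)$, where $K\ge3$ and $\Sigma=(\rho_{ij})$ is a known positive definite correlation matrix. The hypotheses are $H_j:\mu_j\le0$. Write $P_\mu$ for the law of $X$, and $\varphi$, $\Phi$ and $\overline\Phi=1-\Phi$ for the standard normal density, distribution function and tail. Put $c=\Phi^{-1}(1-\alpha)$.

A procedure is a vector of rejection indicators $D_j(X,V)$, where $V$ is an independent uniform variable. It is *monotone* if each $D_j$ is nondecreasing in every coordinate of $X$. It has *strong control* if
$$P_\mu(D_j=1\text{ for some }j\text{ with }\mu_j\le0)\le\alpha\qquad\text{for all }\mu\in\mathbb R^K .$$

Let $\mathcal U$ be the class of monotone procedures with strong control that satisfy $D_j\le1\{X_j>c\}$. By Proposition 1 below, the last requirement is automatic for nonrandomised procedures. No symmetry is imposed, and uniqueness is always up to null sets.

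### 2.1 Planning scenarios

For a planning mean $\mu$ and weights $w_j>0$, the weighted power is
$$W(D)=\sum_jw_jP_\mu(D_j=1).$$
With equal weights and $\mu=(h,\dots,h)$, this is proportional to the average power studied by Rosset et al. (2022) and Karmakar et al. (2025).

Following Li and Dong (2026), a planning state $(j,\mu)$ designates a target claim. Its regret is the power lost relative to the marginal test,
$$R(j,\mu;D)=\Phi(\mu_j-c)-P_\mu(D_j=1).$$
We use the planning set
$$\Theta_h=\{(j,\mu):1\le j\le K,\ \mu_i\ge h\text{ for all }i\},$$
in which the effects are unknown and possibly unequal, but at least $h$. A *maximin* procedure maximises the smallest target power over $\Theta_h$. A *minimax-regret* procedure attains
$$v=\inf_{D\in\mathcal U}\ \sup_{(j,\mu)\in\Theta_h}R(j,\mu;D).$$

### 2.2 Reduction to intersection tests

The following reduction to closed testing (Marcus, Peritz and Gabriel, 1976) is known. See Heller et al. (2023), Karmakar et al. (2025, Section 2) and Li and Dong (2026, Proposition 1).

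**Proposition 1 (Intersection constraints).** *For each $D\in\mathcal U$ and each nonempty $I\subseteq\{1,\dots,K\}$, there is a nondecreasing function $\phi_I:\mathbb R^I\to[0,1]$ with*
$$E_0\phi_I(X_I)\le\alpha,\qquad P(D_j=1\mid X)\le\phi_I(X_I)\quad(j\in I).$$
*Every nonrandomised monotone procedure with strong control agrees almost everywhere with a member of $\mathcal U$.*

## 3 Optimality and the form of the test

### 3.1 Pairwise procedures and a criterion for optimality

Call a procedure *pairwise* if
$$D_j=1\{X_j>c\text{ and }X_i>y_{ji}(X_j)\text{ for all }i\ne j\},\tag{1}$$
where each boundary $y_{ji}:(c,\infty)\to(-\infty,c]$ is nonincreasing. Such a procedure is monotone and nonrandomised. If $I$ is the set of true nulls, monotonicity bounds its familywise error rate by
$$A_I=P_0\bigl\{\text{for some }j\in I:\ X_j>c\text{ and }X_i>y_{ji}(X_j)\text{ for all }i\in I\setminus\{j\}\bigr\}.$$

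To describe the best boundaries, put
$$s_{ij}=(1-\rho_{ij}^2)^{1/2},\qquad\tau_{ij}=\frac{1-\rho_{ij}}{s_{ij}}=\frac{s_{ij}}{1+\rho_{ij}},\qquad Z_{ji}=\frac{X_i-\rho_{ij}X_j}{s_{ij}}.$$
The residuals $(Z_{ji})_{i\ne j}$ have unit variances and are independent of $X_j$. Also, $X_i<X_j$ exactly when $Z_{ji}<\tau_{ij}X_j$. Write $y_{ji}(x)=\rho_{ij}x+s_{ij}a_{ji}(x)$ and $L_j(x)=\exp(\mu_jx-\mu_j^2/2)$. For multipliers $\lambda_{ij}=\lambda_{ji}\ge0$, define
$$J_{j,x}(a)=w_jL_j(x)\,P_\mu(Z_{ji}>a_i\text{ for all }i\ne j)+\sum_{i\ne j}\lambda_{ij}\Phi(a_i),\qquad a_i\in[-\infty,\tau_{ij}x].\tag{2}$$

**Proposition 2 (Optimality criterion).** *Suppose that a pairwise procedure and multipliers $\lambda_{ij}$ satisfy the following conditions.*

1. *For every $j$ and $x>c$, the vector $(a_{ji}(x))_{i\ne j}$ uniquely maximises $J_{j,x}$.*
2. *$A_I=\alpha$ whenever $|I|=2$.*
3. *$A_I\le\alpha$ whenever $|I|\ge3$.*

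*Then the procedure is the unique maximiser of $W$ over $\mathcal U$.*

The first two conditions form a Lagrangian argument of Neyman–Pearson type. The null probability used by a pair test is charged to the larger of its two statistics, which leaves a separate problem (2) for each $j$ and $x$. These two conditions already determine the procedure, so nothing remains to be adjusted for the third. The substance of the next two theorems is that the third condition holds nevertheless.

### 3.2 The minimax procedure for independent statistics

Let $\Sigma$ be the identity, and consider effects $h>0$ with
$$(K-1)\frac{\varphi(h-1)}{\Phi(h-1)}\le\frac{\min(h,3)}2.\tag{3}$$
This holds, for example, when $h\ge1+(2\log K)^{1/2}$. Put
$$\psi(y)=y+\frac{K-2}h\log\Phi(h-y).$$
Under (3), $\psi$ is strictly increasing on $(-\infty,1]$. Given $y_0\le1$, define $y(x)\le y_0$ for $x\ge c$ by
$$x+\psi\{y(x)\}=c+\psi(y_0).\tag{4}$$
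The constant $y_0$ is calibrated by
$$2\int_c^\infty\varphi(x)\bigl[\Phi(x)-\Phi\{y(x)\}\bigr]\,dx=\alpha.\tag{5}$$

**Theorem 1 (Exact solution for $K$ hypotheses).** *Let $\Sigma$ be the identity, let $\alpha\le0.05$, and assume (3). Then (5) has a unique solution $y_0<1$. The procedure*
$$D_j^*=1\Bigl\{X_j>c,\ \min_{i\ne j}X_i>y(X_j)\Bigr\}\tag{6}$$
*has the following properties.*

*(a) It belongs to $\mathcal U$, and $A_I<\alpha$ whenever $|I|\ge3$.*

*(b) It is the unique maximiser in $\mathcal U$ of average power at $(h,\dots,h)$, and the unique maximin procedure over $\Theta_h$.*

*(c) If $h\ge c+0.8$, it is the unique minimax-regret procedure over $\Theta_h$, and*
$$v=\int_c^\infty\varphi(x-h)\bigl[1-\Phi\{h-y(x)\}^{K-1}\bigr]\,dx.$$

The extra condition in (c) holds whenever the marginal power at $h$ is at least 80%. The least-favourable prior then gives equal weight to the $K$ targets at $\mu=(h,\dots,h)$. Within $\mathcal U$, neither randomisation nor asymmetry brings any gain.

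Without the logarithmic term, (4) is the boundary of the consonant sum test of Bittman et al. (2009). That term accounts for the chance that a third statistic would block the claim anyway.

Part (a) rests on a comparison with the test that rejects when $p_{\min}/(p_{\min}+1-p_{\max})\le\alpha$. This ratio of extreme spacings is uniform for any number $m\ge2$ of independent null $p$-values. It is related to the quantile estimators of the number of nulls in Benjamini, Krieger and Yekutieli (2006). We show that the optimal boundary crosses the boundary of this test exactly once. Equal size for two nulls then forces smaller size for any larger number.

Some relation between $h$ and $K$ is needed, and (3) has the right order.

**Proposition 3 (Higher-order constraints matter for weak effects).** *Let $\Sigma$ be the identity and fix $\alpha\le1/2$. Let $K\to\infty$ with $1\le h\le(\log K)^{1/2}/5$. The largest average power in $\mathcal U$ at $(h,\dots,h)$ is at most $\alpha+o(1)$. The constraints with $|I|\le2$ alone permit average power at least $\Phi\{1-\Phi^{-1}(1-\alpha/2)\}>\alpha$.*

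### 3.3 Correlated statistics and unequal effects

The pairwise structure does not depend on independence or symmetry. Assume that
$$1+\rho_{ij}>\rho_{il}+\rho_{jl}\qquad\text{for all distinct }i,j,l.\tag{7}$$
Equivalently, $X_i-X_l$ and $X_j-X_l$ are positively correlated.

Condition (7) holds for every equicorrelation matrix and whenever all correlations lie in $[0,1/2)$. It also holds if $\rho_{ij}\ge\rho_{il}\rho_{jl}$ for all distinct triples, because then $1+\rho_{ij}-\rho_{il}-\rho_{jl}\ge(1-\rho_{il})(1-\rho_{jl})$. This covers comparisons with a common control under any allocation. It also covers nested populations, where $\rho_{ij}=(\pi_i/\pi_j)^{1/2}$ for prevalences $\pi_i<\pi_j$.

**Theorem 2 (Pairwise optimality under dependence).** *Fix $K$, a matrix $\Sigma$ satisfying (7), weights $w_j>0$ and real numbers $d_j$. Let $\mu_j=c+d_j$, so that the marginal powers are $\Phi(d_j)$. There is $\alpha_0>0$ such that, for every $\alpha\le\alpha_0$, the weighted power has a unique maximiser in $\mathcal U$. It is pairwise, with $A_I=\alpha$ for $|I|=2$ and $A_I<\alpha$ for $|I|\ge3$. As $\alpha\to0$, uniformly for bounded $x-c$,*
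$$x+y_{ji}(x)=(1+\rho_{ij})\Bigl(c+\frac{\mu_i-\mu_j}2\Bigr)+o(1).\tag{8}$$

Optimality is exact at each $\alpha\le\alpha_0$; only the description (8) is asymptotic. The exact boundaries solve the fixed-point equation (S6).

The larger intersections are slack for the following reason. In the limit, $A_I/\alpha$ is bounded by a sum of orthant probabilities, one for each $j\in I$. The $j$th is smaller than the probability that $X_j$ wins all its handicapped comparisons with the other members of $I$, and at most one statistic can do so. This resembles rank verification, where a single pairwise comparison can certify a winner (Gutmann and Maymin, 1987; Hung and Fithian, 2019).

### 3.4 A pairwise procedure for every correlation matrix

A conservative calibration of the pair tests needs neither (7) nor a small level.

**Theorem 3 (Pairwise sum tests give strong control).** *For every $K$, every $\Sigma$ and every $\alpha\le1/2$, the procedure*
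$$D_j^\circ=1\bigl\{X_j>c\text{ and }X_i+X_j>c\,(2+2\rho_{ij})^{1/2}\text{ for all }i\ne j\bigr\}$$
*belongs to $\mathcal U$.*

The closed procedure based on standardised sums (O'Brien, 1984; Lehmacher, Wassmer and Reitmeir, 1991) performs these same tests, and also a sum test for every larger subset. Theorem 3 shows that all the larger tests can be dropped. Doing so can only add rejections, and it reduces the number of tests from $2^K-1$ to $K(K+1)/2$.

## 4 Numerical illustration

Take independent statistics and $\alpha=0.025$. Condition (3) admits up to 4, 9, 18 and 46 hypotheses at marginal powers of 50%, 70%, 80% and 90%, respectively.

Two elementary bounds show the size of the gain. First, the pairwise procedure with $y_{ji}\equiv0$ has $A_I\le|I|\,2^{1-|I|}\alpha\le\alpha$. Its average power cannot exceed that of $D^*$, so under Theorem 1(c),
$$v\le\Phi(h-c)\{1-\Phi(h)^{K-1}\}.\tag{9}$$

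Second, suppose that $N$ of the other $p$-values exceed $\alpha$. The Simes test of those hypotheses together with $H_j$ rejects only if $p_j\le\alpha/(N+1)$. At $(h,\dots,h)$, the regret of Hommel's procedure, and hence of Holm's and Hochberg's, is therefore at least
$$\Phi(h-c)-E\,\Phi\bigl[h-\Phi^{-1}\{1-\alpha/(N+1)\}\bigr],\qquad N\sim\mathrm{Bin}\{K-1,\Phi(c-h)\}.\tag{10}$$

**Table 1.** Worst-case regret over $\Theta_h$ in percentage points, at 80% marginal power. Entries evaluate (9) and (10) and are rounded outwards.

| $K$ | Minimax procedure, at most | Holm, Hochberg and Hommel, at least |
|---:|---:|---:|
| 3 | 0.41 | 3.3 |
| 5 | 0.82 | 6.2 |
| 10 | 1.82 | 11.9 |
| 18 | 3.39 | 18.2 |

With ten claims each powered at 80%, the optimal procedure retains more than 78% power per claim. The three standard procedures retain at most 68.1%.

## 5 Discussion

When every claim is well powered, almost none of the usual multiplicity penalty is forced by strong error control and monotonicity. Under the conditions of Theorems 1 and 2, the unavoidable part comes entirely from pairs of hypotheses. The optimal procedure asks that a claim be significant on its own and that no other statistic contradict it too strongly.

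Error control holds at every mean vector, but optimality concerns scenarios in which all claims hold. A null or harmful effect elsewhere can block a moderately significant claim, so a stepwise procedure may be preferable when such effects are plausible. In particular, our planning sets differ from the adverse-offset families of Li and Dong (2026). The optimum for those families with $K\ge3$, and for two-group priors with many true nulls, remains open.

Condition (3) is sufficient, and only its order is shown to be necessary. The level $\alpha_0$ in Theorem 2 is not explicit. For a particular correlated design, Proposition 2 gives conditions that can be checked numerically. The covariance is assumed known throughout.

## Supplementary material

### S1 Reduction and the optimality criterion

*Proof of Proposition 1.* Let $D$ be monotone with strong control. Define
$$\phi_I(x_I)=\lim_{t\to\infty}P\Bigl\{\max_{j\in I}D_j=1\ \Big|\ X_I=x_I,\ X_i=t\text{ for }i\notin I\Bigr\}.$$
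By monotonicity the limit exists, is nondecreasing in $x_I$, and bounds $P(D_j=1\mid X=x)$ for $j\in I$.

Take means equal to $0$ on $I$ and to $t$ elsewhere. As $t\to\infty$, the familywise error rate increases to $E_0\phi_I$ by monotone convergence. Hence $E_0\phi_I\le\alpha$.

If $D$ is nonrandomised, $\phi_{\{j\}}$ is the indicator of an upper half-line, possibly empty, of null probability at most $\alpha$. Thus $D_j\le1\{X_j\ge c\}$, and multiplying $D_j$ by $1\{X_j>c\}$ changes it only on a null set. ∎

*Proof of Proposition 2.* Denote the given pairwise procedure by $D^a$. Conditions 2 and 3, together with $A_{\{j\}}=\alpha$, show that $D^a\in\mathcal U$. For a function $T(x)\le\tau_{ij}x$, put
$$\ell_{ij}(T)=\int_c^\infty\varphi(x)\bigl[\Phi(\tau_{ij}x)-\Phi\{T(x)\}\bigr]\,dx.$$
Because $y_{ji}\le c$, the event defining $A_{\{i,j\}}$ coincides on $\{X_j>X_i\}$ with $\{X_j>c,\ X_i>y_{ji}(X_j)\}$. Therefore
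$$\ell_{ij}(a_{ji})+\ell_{ij}(a_{ij})=A_{\{i,j\}}=\alpha.\tag{S1}$$

Now take any $D\in\mathcal U$. For $x>c$ and $0<u<1$, let $T_{ji}^u(x)$ be the infimum of those $z<\tau_{ij}x$ for which $\phi_{\{i,j\}}>u$ at the point $x_j=x$, $x_i=\rho_{ij}x+s_{ij}z$. If there is no such $z$, set $T_{ji}^u(x)=\tau_{ij}x$. By Proposition 1,
$$P(D_j=1\mid X)\le1\{X_j>c\}\min_{i\ne j}\phi_{\{i,j\}}\le1\{X_j>c\}\int_0^11\{Z_{ji}\ge T^u_{ji}(X_j)\text{ for all }i\ne j\}\,du.\tag{S2}$$

Integrate $\phi_{\{i,j\}}$ over the disjoint events $\{X_j>\max(c,X_i)\}$ and $\{X_i>\max(c,X_j)\}$. Its monotonicity gives
$$\int_0^1\{\ell_{ij}(T^u_{ji})+\ell_{ij}(T^u_{ij})\}\,du\le E_0\phi_{\{i,j\}}\le\alpha.\tag{S3}$$

Take expectations in (S2) under $P_\mu$, using independence of $X_j$ and its residuals. Then add $\lambda_{ij}$ times the nonnegative difference between the left sides of (S1) and (S3), for each pair. This yields
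$$W(D)-W(D^a)\le\sum_j\int_0^1\!\!\int_c^\infty\varphi(x)\bigl[J_{j,x}\{T_j^u(x)\}-J_{j,x}\{a_j(x)\}\bigr]\,dx\,du\le0,$$
where $T_j^u=(T_{ji}^u)_{i\ne j}$ and $a_j=(a_{ji})_{i\ne j}$.

If $W(D)=W(D^a)$, condition 1 forces $T_j^u(x)=a_j(x)$ for almost all $(x,u)$. Then (S2) gives $P(D_j=1\mid X)\le D_j^a$ almost everywhere. Since the weighted powers agree and the weights are positive, equality holds almost everywhere. ∎

### S2 The independent case

Let $\nu(t)=\varphi(t)/\overline\Phi(t)$ be the normal hazard. It is convex, with $\nu(t)>t$ and $0<\nu'<1$ (Sampford, 1953). We use the values
$$\nu(0)=(2/\pi)^{1/2}<0.8,\qquad\nu'(0)=2/\pi,\qquad\nu(1)>1.52,\qquad\nu(c)>2\ \text{ for }\alpha\le0.05.$$

Condition (3) reads $(K-1)\nu(1-h)\le\min(h,3)/2$. It implies $h>1$, since otherwise its left side is at least $2\nu(0)>1/2$. For $y\le1$ it gives
$$\psi'(y)=1-\frac{K-2}h\,\nu(y-h)\in[1/2,1).$$
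Thus (4) defines $y(x)$ for all $x\ge c$, and $-2\le y'(x)<-1$.

*Proof of Theorem 1.* Put $r(x)=\Phi(x)-\Phi\{y(x)\}$. Let $|I|=m\ge2$. Since $y$ is decreasing and below $c$, the event defining $A_I$ occurs exactly when the largest statistic in $I$ takes a value $x>c$ and all the others exceed $y(x)$. Hence $A_I$ equals
$$A_m=m\int_c^\infty\varphi(x)r(x)^{m-1}\,dx,$$
and (5) says that $A_2=\alpha$.

**Calibration.** The quantity $A_2$ is continuous and strictly decreasing in $y_0$. It tends to $2\alpha-\alpha^2>\alpha$ as $y_0\to-\infty$.

At $y_0=1$ we have $y(x)\ge1-2(x-c)$. Because $\nu>2$ on $[c,\infty)$, the null law of $2(X_1-c)$ given $X_1>c$ is stochastically smaller than a standard exponential. Consequently
$$E_0[\Phi\{y(X_1)\}\mid X_1>c]\ge\int_0^\infty e^{-t}\Phi(1-t)\,dt=\Phi(1)-\tfrac12e^{-1/2}>\tfrac12.$$
So $A_2<\alpha$ at $y_0=1$, and (5) has a unique solution $y_0<1$.

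**Pointwise optimality.** Put
$$\Gamma(a)=\Phi(h-a)^{K-1},\qquad\gamma(a)=-\frac{\Gamma'(a)}{\varphi(a)}=(K-1)e^{h\psi(a)-h^2/2},\qquad L(x)=e^{hx-h^2/2}.$$
By (4), $\lambda=L(x)\gamma\{y(x)\}$ does not depend on $x$. The function $G_x(a)=L(x)\Gamma(a)+\lambda\Phi(a)$ has derivative $\varphi(a)\{\lambda-L(x)\gamma(a)\}$. Since $\gamma$ is strictly increasing on $(-\infty,1]$, the unique maximiser of $G_x$ on $[-\infty,1]$ is $y(x)<1$.

For $a>1$, the inequality $\lambda\le L(x)\gamma(1)$ gives
$$G_x(1)-G_x(a)\ge L(x)\int_1^a\{\gamma(t)-\gamma(1)\}\varphi(t)\,dt.$$
The function $\psi$ is concave on $\mathbb R$, so the integrand changes sign at most once, from positive to negative. The integral is therefore nonnegative for every $a>1$ if it is nonnegative at $a=\infty$. There it equals
$$\Gamma(1)-\gamma(1)\overline\Phi(1)=\Gamma(1)\Bigl\{1-\frac{(K-1)\nu(1-h)}{\nu(1)}\Bigr\}>0,$$
by (3). Thus $y(x)$ is the unique global maximiser of $G_x$.

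Take $w_j=1$ and $\lambda_{ij}=\lambda/(K-1)$ in (2). The arithmetic–geometric mean inequality gives
$$J_{j,x}(a)=L(x)\prod_{i\ne j}\Phi(h-a_i)+\frac\lambda{K-1}\sum_{i\ne j}\Phi(a_i)\le\frac1{K-1}\sum_{i\ne j}G_x(a_i),$$
with equality when the $a_i$ coincide. Condition 1 of Proposition 2 follows.

**A single crossing.** Let $r_0(x)=1-\overline\Phi(x)/\alpha$, which corresponds to the spacing test of Section 3.2. Since $r_0'=\varphi/\alpha$,
$$m\int_c^\infty\varphi(x)r_0(x)^{m-1}\,dx=\alpha\qquad\text{for every }m\ge2.$$
We have $r(x)-r_0(x)=(1-\alpha)\overline\Phi(x)/\alpha-\Phi\{y(x)\}$. This difference has the sign of
$$U(x)=\log\overline\Phi(x)-\log\Phi\{y(x)\}+\log\frac{1-\alpha}\alpha.$$
Writing $z=-y(x)$, we have $U'(x)=-\nu(x)+\nu(z)/\psi'(-z)$. We claim that $U'<0$ at every zero of $U$, that is,
$$\nu(z)/\nu(x)<\psi'(-z).\tag{S4}$$

If $z\le0$, the left side is below $0.8/2$ and the right side is at least $1/2$.

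Suppose that $z>0$. At a zero of $U$,
$$\int_z^x\nu(t)\,dt=\log\frac{1-\alpha}\alpha\ge\log19.$$
Convexity gives $\nu'\ge2/\pi$ on $[0,\infty)$, so
$$\nu(x)^2-\nu(z)^2=\int_z^x2\nu\nu'\ge\frac4\pi\log19>2.$$
Using $(1-2t)^{1/2}\le1-t$ and $\nu(z)<1+z$, we obtain
$$\frac{\nu(z)}{\nu(x)}<\Bigl\{1-\frac2{2+\nu(z)^2}\Bigr\}^{1/2}\le1-\frac1{2+(1+z)^2}.$$
On the other hand, (3) and $h>1$ give
$$1-\psi'(-z)\le\frac{\nu(-z-h)}{2\nu(1-h)}\le\frac{\varphi(h+z)}{2\varphi(h-1)}\le\tfrac12e^{-(1+z)^2/2}\le\frac1{2+(1+z)^2}.$$
This proves (S4).

It follows that $U$ has at most one zero. By (5), $\int_c^\infty\varphi\,(r-r_0)=0$, so $U$ has exactly one zero $x_*>c$. Thus $r>r_0$ before $x_*$ and $r<r_0$ after it.

**The larger intersections.** For $m\ge3$, let $S_m=\sum_{i=0}^{m-2}r^ir_0^{m-2-i}$. This function is strictly increasing, because $r$ and $r_0$ are nonnegative and strictly increasing. Hence
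$$A_m-\alpha=m\int_c^\infty\varphi(x)\{r(x)-r_0(x)\}\{S_m(x)-S_m(x_*)\}\,dx<0.$$
This proves (a).

Proposition 2 now shows that $D^*$ uniquely maximises average power at $(h,\dots,h)$. By symmetry and monotonicity, its smallest target power over $\Theta_h$ equals this average. Any other member of $\mathcal U$ has a smaller average there, and hence a smaller minimum. This proves (b).

**The largest regret.** Assume $h\ge c+0.8$, so that $h>2.4$. Fix the target mean $t\ge h$. By monotonicity, the regret of $D^*$ is largest when all other means equal $h$. It is then
$$R(t)=\int_c^\infty g(x)\varphi(x-t)\,dx,\qquad g(x)=1-\Gamma\{y(x)\},$$
which is the conditional representation used by Li and Dong (2026).

Write $y=y(x)$ and
$$\omega=(K-1)\frac{\overline\Phi(h-y)}{\Phi(h-y)}=(K-1)\frac{\nu(y-h)}{\nu(h-y)}.$$
Then $g/\Gamma(y)=\{1+\omega/(K-1)\}^{K-1}-1\le e^\omega-1$. Since $|y'|\ge1$, we also have $-g'\ge(K-1)\nu(y-h)\Gamma(y)$. Using $\omega/(e^\omega-1)\ge1-\omega/2$ and (3),
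$$-\frac{g'}g\ge\nu(h-y)\frac\omega{e^\omega-1}\ge\nu(h-y)-\frac{K-1}2\nu(y-h)\ge h-1-\frac h4>0.8.$$

So $g(x)e^{0.8x}$ is decreasing. The density proportional to $g(x)\varphi(x-t)$ on $(c,\infty)$ is therefore smaller in likelihood-ratio order than $N(t-0.8,1)$ truncated to $(c,\infty)$. Its mean is at most
$$t-0.8+\nu(c+0.8-t)\le t-0.8+\nu(0)<t.$$
Hence $R'(t)=\int_c^\infty(x-t)g(x)\varphi(x-t)\,dx<0$ for $t\ge h$, and the largest regret of $D^*$ is $R(h)$. By (b), every other member of $\mathcal U$ has average regret above $R(h)$ at $(h,\dots,h)$. This proves (c). ∎

### S3 Weak effects

*Proof of Proposition 3.* Rejecting $H_j$ when $p_j\le\alpha/2$ satisfies all constraints with $|I|\le2$ and has at least the stated power. That power exceeds $\alpha$ because $\Phi^{-1}(1-\alpha/2)-c\le(\log2)/\nu(0)<1$.

For the upper bound, take $D\in\mathcal U$ and put $m=\lfloor K^{1/4}\rfloor$ and $b=(\log K)^{1/2}$. Choose the target $j$ uniformly at random. Let $I$ consist of $j$ and the indices of the $m$ smallest other statistics. By exchangeability, $I$ is a uniform subset of size $m+1$, the target is uniform in $I$, and $(I,j)$ is independent of the value $X_j$.

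The number of other statistics below $-b$ is binomial with mean at least $(K-1)\Phi(-1.2b)=K^{0.28-o(1)}$. It therefore exceeds $m$ with probability tending to one. In contrast, $m$ new independent standard normal variables all exceed $-b$ with probability at least $1-m\Phi(-b)\to1$.

Form $Y$ from $X_I$ by replacing its $m$ non-target coordinates with these new variables. By Proposition 1, the average power is at most $E\phi_I(Y)+o(1)$. Given $I$, the vector $Y$ is standard normal with one uniformly chosen coordinate shifted by $h$. Its chi-squared divergence from the null law is $(e^{h^2}-1)/(m+1)\to0$. Thus $E\phi_I(Y)\le\alpha+o(1)$, uniformly in $D$. ∎

### S4 Correlated statistics

*Proof of Theorem 2.* We verify Proposition 2 for all large $c$.

**Multipliers and linear boundaries.** Under $P_\mu$, the residual $Z_{ji}$ has mean
$$\eta_{ji}=(\mu_i-\rho_{ij}\mu_j)/s_{ij}=\tau_{ij}c+O(1).$$
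The quantity $\mu_j^2+\eta_{ji}^2=(\mu_i^2+\mu_j^2-2\rho_{ij}\mu_i\mu_j)/s_{ij}^2$ is symmetric in $i$ and $j$. Fix $B>\max_j|d_j|$. For parameters $k_{ij}=k_{ji}\in[-B,B]$, define
$$\lambda_{ij}=\exp\{c^2+ck_{ij}-(\mu_j^2+\eta_{ji}^2)/2\},\qquad b_{ji}(x)=\frac{c^2+ck_{ij}-\log w_j-\mu_jx}{\eta_{ji}}.$$
Then
$$w_jL_j(x)\varphi(t-\eta_{ji})=\lambda_{ij}\varphi(t)\exp[\eta_{ji}\{t-b_{ji}(x)\}].$$
Moreover, $b_{ji}(c)=(k_{ij}-d_j)/\tau_{ij}+o(1)$ and $b_{ji}'=-1/\tau_{ij}+o(1)$. In particular, $b_{ji}(x)\le B'$ for a constant $B'$ and all $x\ge c$. All estimates below are uniform in $k=(k_{ij})$, and those concerning $J_{j,x}$ are uniform in $x\ge c$.

**A conditional estimate.** Fix $j$ and $x$, and suppress them from the notation. Let $r_{il}=(\rho_{il}-\rho_{ij}\rho_{jl})/(s_{ij}s_{jl})$ be the correlation of $Z_i$ and $Z_l$. Direct calculation and (7) give, for distinct $i,l\ne j$,
$$\tau_l-r_{il}\tau_i=\frac{1+\rho_{ij}-\rho_{il}-\rho_{jl}}{s_{jl}(1+\rho_{ij})}>0.$$

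We claim that there is $\delta>0$ such that, for large $c$,
$$E_\mu(Z_l\mid Z_i=t)-b_l\ge\delta c\qquad\text{for }b_i\le t\le\eta_i.\tag{S5}$$
The left side is $\eta_l+r_{il}(t-\eta_i)-b_l$, which is affine in $t$. Its values at $t=\eta_i$ and $t=b_i$ are, respectively,
$$\tau_lc+\{1/\tau_l+o(1)\}(x-c)+O(1)$$
and
$$(\tau_l-r_{il}\tau_i)c+\Bigl\{\frac{\tau_i-r_{il}\tau_l}{\tau_i\tau_l}+o(1)\Bigr\}(x-c)+O(1).$$
The leading coefficients of $c$ and $x-c$ are all positive, which proves (S5).

**Location of a maximiser.** The function $J$ is continuous on a compact domain, so it has a maximiser $a$. Put $Q_i(a)=P_\mu(Z_l>a_l\text{ for all }l\ne i,j\mid Z_i=a_i)$. Then
$$\partial_iJ(a)=\lambda_i\varphi(a_i)\{1-e^{\eta_i(a_i-b_i)}Q_i(a)\}.$$
This is positive when $a_i<b_i$. Hence $a_i\ge b_i$ for all $i$.

Suppose that $S=\{i:a_i\ge b_i+1\}$ is nonempty. Form $\tilde a$ from $a$ by lowering $a_i$ to $b_i$ for each $i\in S$. The second term of (2) falls by $\sum_{i\in S}\lambda_i\{\Phi(a_i)-\Phi(b_i)\}$.

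For any one $i\in S$, put $a_i^-=\min(a_i,\eta_i)$. The event in the first term of (2) gains at least the set
$$\{b_i<Z_i\le a_i^-,\ Z_l>\tilde a_l\text{ for all }l\ne i,j\}.$$
Since $\tilde a_l\le b_l+1$, estimate (S5) shows that the conditions on the $Z_l$ have conditional probability at least $1/2$ for each such value of $Z_i$. The first term of (2) therefore rises by at least
$$\frac{\lambda_i}2\int_{b_i}^{a_i^-}\varphi(t)e^{\eta_i(t-b_i)}\,dt\ge\frac{\lambda_i}2e^{\eta_i/2}\{\Phi(a_i^-)-\Phi(b_i+\tfrac12)\}\ge\frac\kappa2e^{\eta_i/2}\lambda_i\{\Phi(a_i)-\Phi(b_i)\},$$
where $\kappa>0$ depends only on $B'$.

To check the last inequality, first let $a_i\le\eta_i$. The normal mass of $[b_i,b_i+\frac12]$ is at most $e^{(B'+1)/2}$ times that of $[b_i+\frac12,b_i+1]$, which gives the claim. If $a_i>\eta_i$, then for large $c$ we have $\Phi(a_i^-)-\Phi(b_i+\frac12)\ge\Phi(B'+1)-\Phi(B'+\frac12)$, a positive constant.

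For large $c$ we have $\kappa e^{\eta_i/2}/2>K$. The gain then exceeds $K$ times each term of the loss, contradicting maximality. Thus every maximiser lies in the box $\prod_i[b_i,b_i+1]$, which is interior to the domain of $J$.

**Uniqueness and monotonicity.** A maximiser satisfies the first-order equations
$$a_i=b_i-\eta_i^{-1}\log Q_i(a)\qquad(i\ne j).\tag{S6}$$
The function $Q_i$ is the probability that a fixed nonsingular centred Gaussian vector exceeds certain thresholds. These thresholds are affine in $a$, with fixed slopes. By (S5), they are at most $1-\delta c$ on the box. The derivative with respect to any threshold is bounded in absolute value by the corresponding marginal density. Hence $Q_i\to1$ and $\nabla Q_i\to0$ uniformly on the box.

The right side of (S6) thus has Lipschitz constant $o(1)$ on the box. So (S6) has only one solution there, and the maximiser is unique. This proves condition 1 of Proposition 2.

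Uniqueness also makes the solution continuous in $(x,k)$. Equation (S6) and the implicit function theorem give
$$a_{ji}(x)=b_{ji}(x)+o(1),\qquad a_{ji}'(x)=-1/\tau_{ij}+o(1).$$
Consequently $y_{ji}'=-1+o(1)<0$ and $y_{ji}(c)=\rho_{ij}c+O(1)<c$. The boundaries therefore define a pairwise procedure.

**Calibration.** Under $P_0$, given $X_j>c$, the excess $X_j-c$ tends to zero in probability. The first equality in (S1) then yields
$$\frac{A_{\{i,j\}}}\alpha=\overline\Phi\Bigl(\frac{k_{ij}-d_j}{\tau_{ij}}\Bigr)+\overline\Phi\Bigl(\frac{k_{ij}-d_i}{\tau_{ij}}\Bigr)+o(1).$$
The left side is continuous in $k$. For large $c$ it exceeds one on the face $k_{ij}=-B$ and is below one on the face $k_{ij}=B$.

The Poincaré–Miranda theorem states that a continuous map from an $n$-cube to $\mathbb R^n$ has a zero if each component takes opposite signs on the corresponding pair of faces. It supplies $k$ with $A_{\{i,j\}}=\alpha$ for all pairs, which is condition 2. The last display forces $k_{ij}\to(d_i+d_j)/2$. Hence
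$$a_{ji}(c)\to t_{ji}:=\frac{d_i-d_j}{2\tau_{ij}}=-t_{ij},$$
and (8) follows.

**The larger intersections.** Let $|I|\ge3$. A union bound over $j\in I$ gives
$$\limsup_{\alpha\to0}\frac{A_I}\alpha\le\sum_{j\in I}P_0(Z_{ji}>t_{ji}\text{ for all }i\in I\setminus\{j\}).\tag{S7}$$
Compare the residuals with the standardised differences
$$Y_{ji}=\frac{X_i-X_j}{(2-2\rho_{ij})^{1/2}}=\frac{Z_{ji}-\tau_{ij}X_j}{(1+\tau_{ij}^2)^{1/2}}.$$
Suppressing $j$ again,
$$\operatorname{corr}(Y_i,Y_l)=\frac{r_{il}+\tau_i\tau_l}C,\qquad C=\{(1+\tau_i^2)(1+\tau_l^2)\}^{1/2}.$$
This correlation exceeds $r_{il}$. If $r_{il}\le0$, that follows from $C\ge1$. If $r_{il}>0$, label the indices so that $\tau_l\le\tau_i$. Then $r_{il}C\le r_{il}+r_{il}\tau_i^2<r_{il}+\tau_i\tau_l$, because $r_{il}\tau_i<\tau_l$.

For a nonsingular Gaussian vector with standard margins, the probability of exceeding fixed finite thresholds is strictly increasing in each correlation (Plackett, 1954; Slepian, 1962). Interpolating linearly between the two correlation matrices shows that the right side of (S7) is strictly less than
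$$\sum_{j\in I}P_0(Y_{ji}>t_{ji}\text{ for all }i\in I\setminus\{j\}).$$
These events are disjoint, since $Y_{ij}=-Y_{ji}$ and $t_{ij}=-t_{ji}$. Their probabilities sum to at most one.

Thus $A_I<\alpha$ for all sufficiently small $\alpha$, simultaneously for the finitely many sets $I$ with $|I|\ge3$. Proposition 2 completes the proof. ∎

### S5 Arbitrary correlation

We use the Gaussian isoperimetric inequality (Borell, 1975; Sudakov and Tsirelson, 1978) in the following form. If $\xi$ is a standard normal vector and $F$ is 1-Lipschitz with $P\{F(\xi)>0\}\le1/2$, then $P\{F(\xi)>t\}\le\overline\Phi(t)$ for all $t\ge0$.

*Proof of Theorem 3.* The procedure is monotone and satisfies $D_j^\circ\le1\{X_j>c\}$. Let $I$ be the set of true nulls, assumed nonempty, and put
$$F=\max_{j\in I}\ \min_{i\in I}\ \frac{X_i+X_j}{(2+2\rho_{ij})^{1/2}}.$$
The term with $i=j$ is $X_j$. A false rejection implies $F>c$. Since $F$ is nondecreasing in $X_I$, it suffices to take $\mu_I=0$.

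Write $X_I=\Sigma_{II}^{1/2}\xi$. Each ratio in $F$ is a linear function of $\xi$ with unit norm, so $F$ is 1-Lipschitz in $\xi$. Also, $F>0$ exactly when $\max_{i\in I}X_i+\min_{i\in I}X_i>0$. This sum changes sign under $\xi\mapsto-\xi$, so $P_0(F>0)\le1/2$. As $c\ge0$, it follows that $P_0(F>c)\le\overline\Phi(c)=\alpha$. ∎
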